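\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hev}{h_{\mathrm{ev}}}
\newcommand{\hod}{h_{\mathrm{odd}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{problem}[defn]{Problem}

\title{Free $(\Z/p)^n$-complexes and ordered Jordan bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heller and Stephan bounded the total homology of a perfect complex over an
elementary abelian $p$-group from below by means of triangular $p$-nilpotent
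matrices of polynomials. We prove their theorem, for all primes at once, by
linear algebra. A suitably ordered Jordan basis puts their $p$-differential
in triangular form, and the required matrix is then a principal submatrix.

\paragraph{Mathematics Subject Classification 2020.}
Primary: 55M35. Secondary: 13D02, 20C20.
\end{abstract}

\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, and the group $G=(\Z/p)^n$
with $n\geq 1$. A chain complex over $k[G]$ is \emph{perfect} if it is bounded
and its terms are finitely generated and free. The cellular chains of a finite
free $G$-CW complex are an example, and they motivate the following problem.

\begin{problem}\label{problem}
How small can $\dim_k H_\bullet(C)$ be if $C$ is a perfect complex over $k[G]$
that is not acyclic?
\end{problem}

The algebraic form of Carlsson's conjecture predicts the answer $2^n$. A recent
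preprint of VandeBogert \cite{vandebogert} proves this for $p=2$, whereas
Iyengar and Walker \cite{iyengarwalker} showed that it fails for odd $p$ and
$n\geq 8$. Extending work of Carlsson \cite{carlsson83,carlsson87} for $p=2$,
Heller and Stephan \cite{hs} related Problem \ref{problem} to the following
matrices.

\begin{defn}\label{def:admissible}
Let $\ell$ be a positive multiple of $p$, and let $D=(f_{ij})$ be an
$\ell\times\ell$-matrix over $\overline{k}[x_1,\ldots,x_n]$ with $D^p=0$.
Suppose that, for some integers $c_1,\ldots,c_\ell$, each non-zero $f_{ij}$ is
homogeneous of polynomial degree $c_i+1-c_j$. We call $D$ \emph{admissible} if
\begin{enumerate}[i)]
\item\label{triangular} $f_{ij}=0$ for $i\geq j$,
\item\label{origin} $D(0)^{p-1}=0$, and
\item\label{elsewhere} $\rank D(\xi)=(p-1)\ell/p$ for every non-zero
$\xi\in\overline{k}^n$.
\end{enumerate}
We write $\ell_n$ for the least size of an admissible matrix.
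\end{defn}

The purpose of this note is a short proof of their main theorem.

\begin{thm}[{\cite[Theorems 1.4 and 6.14]{hs}}]\label{thm:main}
Every non-acyclic perfect complex $C$ over $k[G]$ satisfies
$\dim_k H_\bullet(C)\geq 2\ell_n/p$.
\end{thm}

The proof in \cite{hs} attaches to $C$ a $p$-DG module $M$, that is, a graded
module over a polynomial ring with an endomorphism of degree $-1$ whose $p$th
power vanishes. It then has four steps.
\begin{enumerate}
\item For \ref{origin}, the module $M$ is replaced by a minimal model, which is
compared with $M$ using mapping cones of $p$-DG modules
\cite[Proposition 6.3]{hs}.
\item For \ref{elsewhere}, the homology of $M$ is shown to be finite dimensional
by means of Koszul $p$-complexes. One then localizes and uses finite global
dimension \cite[Propositions 4.5 and 6.5]{hs}.
\item For \ref{triangular}, a spectral sequence and an induction on Loewy lengths
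produce a further model, which has a composition series
\cite[Theorem 6.12]{hs}.
\item Complexes with non-zero Euler characteristic are treated separately, by
comparison with the chains of a torus.
\end{enumerate}

We keep the module $M$, but make it triangular \emph{before} making it minimal.
At that stage a triangular basis comes directly from the submodules of
boundaries and cycles in $C$. The same basis displays the part of $M$ to be
cancelled, so cancelling amounts to deleting rows and the corresponding
columns. This removes the third step, which is the longest one, and no homotopy
equivalence has to be checked. Condition \ref{elsewhere} holds because an
extension of free modules is free, and the fourth step is replaced by shifting
$C$. The proof uses neither the homology nor the homotopy theory of
$p$-complexes, and it quotes no result of \cite{hs}.

\subsection*{Related work}
The objects $V$ and $M$ of section \ref{sec:module} are $\iota C$ and
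$\beta(\iota C)$ from \cite[Section 5.2]{hs}; for $p=2$ the construction is
Carlsson's. The idea of lifting a Jordan basis and dividing by the strings of
length $p$ is taken from the proof of \cite[Proposition 6.3]{hs}, where the
Jordan basis is arbitrary. Our main contribution is the choice of basis in
Lemma \ref{lem:jordan}, for which this quotient is already triangular. In
general, cancelling a contractible summand can destroy triangularity. Examples,
with other gradings than ours, are given by Avramov, Buchweitz and Iyengar
\cite[Example 5.6]{abi} and by Qi \cite[Example 3.1]{qi}.

For $p=2$ there are other routes. Minimal models can be obtained by homotopy
transfer \cite{senturkunlu}, and VandeBogert \cite[Lemma 2.10]{vandebogert}
gives a short argument that makes a minimal model triangular. That argument
extracts commuting matrices from the vanishing of the square of the
differential, an equation which is not available for odd $p$. Our cancellation
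is also similar in spirit to algebraic discrete Morse theory, which Jonsson
\cite{jonsson} extended to $N$-complexes. Finally, the change of variables in
Lemma \ref{lem:free} is the usual one for the shifted cyclic subgroups in
Carlson's theory of rank varieties \cite{carlson}.

\subsection*{Outline}
Section \ref{sec:module} constructs $M$ and describes it away from the origin.
Section \ref{sec:matrices} chooses the basis and proves Theorem \ref{thm:main}.
It closes with an example and with the other bound of Heller and Stephan,
\cite[Theorem 1.5]{hs}, which follows from the same lemmas.

\section{From perfect complexes to $p$-DG modules}\label{sec:module}

Let $g_1,\ldots,g_n$ generate $G$ and put $y_i=g_i-1$, so that
\[
R=k[G]=k[y_1,\ldots,y_n]/(y_1^p,\ldots,y_n^p).
\]
Let $A=k[x_1,\ldots,x_n]$, with each $x_i$ placed in degree $-1$. Throughout,
$(C,d)$ is a perfect complex over $R$, and
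\[
\hev=\sum_{q\text{ even}}\dim_kH_q(C),\qquad
\hod=\sum_{q\text{ odd}}\dim_kH_q(C).
\]

\subsection{The module $M$}
Set $e_q=p-1$ for even $q$ and $e_q=1$ for odd $q$. Repeating each $C_q$ so that
it occurs $e_q$ times gives a sequence of free $R$-modules
\[
\cdots\xrightarrow{\ d\ }
\underbrace{C_q\xrightarrow{\ =\ }\cdots\xrightarrow{\ =\ }C_q}_{e_q\text{ copies}}
\xrightarrow{\ d\ }
\underbrace{C_{q-1}\xrightarrow{\ =\ }\cdots\xrightarrow{\ =\ }C_{q-1}}_{e_{q-1}\text{ copies}}
\xrightarrow{\ d\ }\cdots .
\]
Label its terms $V_\nu$ by consecutive integers, decreasing along the arrows.
The arrows then form an $R$-linear endomorphism $t$ of degree $-1$ of
$V=\bigoplus_\nu V_\nu$. We identify $C_q$ with its leftmost copy. Thus the
copies of an element $v\in C_q$ are $v,tv,\ldots,t^{e_q-1}v$, and
\begin{equation}\label{eq:td}
t^{e_q}v=dv.
\end{equation}
Since $e_q+e_{q-1}=p$ and $d^2=0$, we have $t^p=0$. Define
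\[
M=A\otimes_kV,\qquad T=t+x_1y_1+\cdots+x_ny_n\colon M\to M.
\]
The map $T$ is $A$-linear of degree $-1$. Its summands commute and their $p$th
powers vanish, so $T^p=0$.

\subsection{Freeness away from the origin}

\begin{lem}\label{lem:free}
Let $S$ be a commutative $A$-algebra in which some $x_i$ is invertible. Then
$S\otimes_AM$ is a free module over $S[T]/(T^p)$.
\end{lem}

\begin{proof}
Put $u=x_1y_1+\cdots+x_ny_n\in S\otimes_kR$. Every linear form in
$y_1,\ldots,y_n$ has $p$th power zero. Hence the invertible linear substitution
that sends $y_i$ to $u$ and fixes the other variables is an $S$-algebra
automorphism of $S\otimes_kR$. As $S\otimes_kR$ is free over $S[y_i]/(y_i^p)$,
it is also free over $S[u]/(u^p)$, and so is each $S\otimes_kV_\nu$.

The submodules $S\otimes_kV_{\leq\nu}$ form a finite $T$-stable filtration of
$S\otimes_AM=S\otimes_kV$. On its quotients $S\otimes_kV_\nu$ the map $T$ acts
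as $u$. Thus $S\otimes_AM$ is an iterated extension of free
$S[T]/(T^p)$-modules, and is therefore free.
\end{proof}

\section{From Jordan bases to $p$-nilpotent matrices}\label{sec:matrices}

We choose a Jordan basis for $t$, turn it into a basis of $M$ in which $T$ is
triangular, and delete the strings of length $p$.

\subsection{An ordered Jordan basis}

\begin{lem}\label{lem:jordan}
The vector space $V$ has a homogeneous basis consisting of strings
\[
v_j,\ tv_j,\ \ldots,\ t^{a_j-1}v_j\qquad(1\leq j\leq m),
\]
with $t^{a_j}v_j=0$, that has the following properties.
\begin{enumerate}[a)]
\item\label{lengths} The list $a_1,\ldots,a_m$ is made up of $\hev$ copies of
$p-1$, of $\hod$ copies of $1$, and of some copies of $p$.
\item\label{lowering} If $V^j$ is the span of the first $j$ strings and $V^0=0$,
then $y_iV^j\subset V^{j-1}$ for all $i$ and all $j\geq1$.
\end{enumerate}
\end{lem}

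\begin{proof}
Let $B_q\subset Z_q\subset C_q$ be the boundaries and the cycles. Refine these
inclusions to a maximal chain of $R$-submodules from $B_q$ to $C_q$. The only
simple $R$-module is $k$, so each successive quotient is one-dimensional and
is annihilated by the $y_i$. Choose a vector of $C_q$ representing a generator
of each quotient. List all these vectors as $v_1,\ldots,v_m$, \emph{by
decreasing $q$, and for fixed $q$ from the bottom of the chain to the top}.

Of the vectors chosen in $C_q$, the cycles represent a basis of $H_q(C)$. The
others represent a basis of $C_q/Z_q$, so $d$ maps them to a basis of $B_{q-1}$.
Hence the $v_j$ and the non-zero $dv_j$ together form a basis of $C$, and their
copies form a basis of $V$. For $v_j\in C_q$, put $a_j=e_q$ if $dv_j=0$, and
$a_j=e_q+e_{q-1}=p$ otherwise. By \eqref{eq:td}, the $j$th string runs through
the copies of $v_j$ and then, if $dv_j\neq0$, through the copies of $dv_j$; in
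both cases $t^{a_j}v_j=0$. So the strings form a basis, and \ref{lengths} holds.

If $v_j\in C_q$, then $y_iv_j$ lies in the span of $B_q$ and the earlier vectors
chosen in $C_q$. Moreover $B_q\subset V^{j-1}$, because all vectors chosen in
$C_{q+1}$ precede $v_j$. Thus $y_iv_j\in V^{j-1}$. This gives \ref{lowering},
since $t$ commutes with $y_i$ and preserves $V^{j-1}$.
\end{proof}

\subsection{Triangular form}

\begin{lem}\label{lem:triangular}
The elements $T^sv_j$, for $1\leq j\leq m$ and $0\leq s<a_j$, form a homogeneous
$A$-basis of $M$. Order them by increasing $j$, and for fixed $j$ by decreasing
$s$. Then the matrix $E$ of $T$ is strictly upper triangular, and $E(0)$ is in
Jordan form with blocks of sizes $a_1,\ldots,a_m$.
\end{lem}

\begin{proof}
Put $M^j=A\otimes_kV^j$. By Lemma \ref{lem:jordan}\,\ref{lowering}, the map $T$
preserves each $M^j$ and agrees with $t$ on $M^j/M^{j-1}$. Therefore
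\[
T^sv_j\equiv t^sv_j \pmod{M^{j-1}}\qquad\text{for all }s\geq0.
\]
Taking $s<a_j$ shows, by induction on $j$, that the first $j$ of the new strings
form a basis of $M^j$. Taking $s=a_j$ gives $T^{a_j}v_j\in M^{j-1}$. So $T$ maps
each basis element into the span of the preceding ones. At $x=0$, the map $T$
becomes $t$ and the basis becomes that of Lemma \ref{lem:jordan}.
\end{proof}

\subsection{Deleting the strings of length $p$}

The three lemmas combine to give Theorem \ref{thm:main}, in the following more
precise form.

\begin{thm}\label{thm:maintext}
If $C$ is not acyclic, then there is an admissible matrix of size
$(p-1)\hev+\hod$ with entries in $k[x_1,\ldots,x_n]$. Moreover,
$\dim_kH_\bullet(C)\geq2\ell_n/p$.
\end{thm}

\begin{proof}
Let $P\subset M$ be the $A$-span of the strings $v_j,Tv_j,\ldots,T^{p-1}v_j$
with $a_j=p$. Since $T^p=0$, the submodule $P$ is $T$-stable, and it is free
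over $A[T]/(T^p)$ on these $v_j$. The remaining basis elements, in their given
order, yield a basis $w_1,\ldots,w_\ell$ of $M/P$. By Lemma
\ref{lem:jordan}\,\ref{lengths},
\[
\ell=(p-1)\hev+\hod>0.
\]
Let $D=(f_{ij})$ be the matrix of $T$ on $M/P$, so that $Tw_j=\sum_if_{ij}w_i$.
Then $D^p=0$. As $T$ has degree $-1$, each non-zero $f_{ij}$ is homogeneous of
polynomial degree $c_i+1-c_j$, where $c_i=\deg w_i$.

The matrix $D$ arises from $E$ by deleting the rows and columns that belong to
$P$. By Lemma \ref{lem:triangular}, it is strictly upper triangular, and the
Jordan blocks of $D(0)$ have size $p-1$ or $1$. This proves \ref{triangular} and
\ref{origin}.

Let $\xi\in\overline{k}^n$ be non-zero. Since $P$ is spanned by part of a basis
of $M$, evaluation at $\xi$ gives an exact sequence
\[
0\longrightarrow P(\xi)\longrightarrow M(\xi)\longrightarrow (M/P)(\xi)
\longrightarrow0
\]
of modules over $\overline{k}[T]/(T^p)$. The first term is free, and so is the
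second, by Lemma \ref{lem:free} with $S=\overline{k}$. The ring
$\overline{k}[T]/(T^p)$ is self-injective and local, so the sequence splits and
the third term is free too. In other words, all Jordan blocks of $D(\xi)$ have
size $p$. Hence $p$ divides $\ell$ and \ref{elsewhere} holds. Thus $D$ is
admissible.

Shifting $C$ by one degree interchanges $\hev$ and $\hod$. Applying what we have
proved to $C$ and to its shift gives
\[
\ell_n\leq(p-1)\hev+\hod\qquad\text{and}\qquad\ell_n\leq\hev+(p-1)\hod.
\]
The sum of these inequalities is $2\ell_n\leq p\dim_kH_\bullet(C)$.
\end{proof}

\begin{ex}
Take $p=3$ and $n=1$, and let $C$ be the cellular complex of a circle rotated by
$G$. It has $C_1=Rb_1$ and $C_0=Rb_0$, with $db_1=yb_0$. The vectors $v_j$ are
$y^2b_1,\,yb_1,\,b_1,\,b_0$, and their strings have lengths $1,3,3,2$.
Substituting $t=T-xy$ into $yb_0=tb_1$ and $y^2b_0=t(yb_1)$ gives
$yb_0\equiv0$ and $y^2b_0\equiv-xy^2b_1$ modulo $P$. The relation
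$(T-xy)^2b_0=0$ then gives $T^2b_0\equiv x^3y^2b_1$. In the basis
$y^2b_1,\,Tb_0,\,b_0$ of $M/P$ we obtain
\[
D=\begin{pmatrix}0&x^3&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
\end{ex}

We end with the other bound of Heller and Stephan. For a module $N$ with an
endomorphism $T$ such that $T^p=0$, and for $1\leq s\leq p-1$, write
${}_sH(N)=\ker T^s/\im T^{p-s}$. Theorems 1.5 and 5.9 of \cite{hs} state that,
for non-acyclic $C$, the number $\dim_kH_\bullet(C)$ is at least the minimum of
$\dim_k{}_1H(N\otimes_Ak)$. The minimum is taken over the $p$-DG modules $N$
that are finitely generated and free over $A$ and for which, for every $s$, the
space ${}_sH(N)$ is finite dimensional and ${}_sH(N\otimes_Ak)$ is non-zero.
This follows by taking $N=M$, in view of the next statement.

\begin{cor}
For $1\leq s\leq p-1$, we have $\dim_k{}_sH(M)<\infty$ and
$\dim_k{}_sH(M\otimes_Ak)=\dim_kH_\bullet(C)$.
\end{cor}

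\begin{proof}
By Lemma \ref{lem:free} with $S=A[x_i^{-1}]$, the finitely generated $A$-module
${}_sH(M)$ vanishes after inverting any $x_i$. It is therefore annihilated by a
power of each $x_i$, and so is finite dimensional. Next, $M\otimes_Ak$ is $V$
with the endomorphism $t$. A Jordan block of size $a$ contributes
$\min(s,a)-\max(0,a+s-p)$ to the dimension of ${}_sH$. This number is $0$ for
$a=p$, and $1$ for $a=1$ or $a=p-1$. Now apply Lemma
\ref{lem:jordan}\,\ref{lengths}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{abi}
L.~L. Avramov, R.-O. Buchweitz, and S.~Iyengar, \emph{Class and rank of
differential modules}, Invent. Math. \textbf{169} (2007), no.~1, 1--35.

\bibitem{carlson}
J.~F. Carlson, \emph{The varieties and the cohomology ring of a module},
J. Algebra \textbf{85} (1983), no.~1, 104--143.

\bibitem{carlsson83}
G.~Carlsson, \emph{On the homology of finite free $(\Z/2)^n$-complexes},
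Invent. Math. \textbf{74} (1983), no.~1, 139--147.

\bibitem{carlsson87}
G.~Carlsson, \emph{Free $(\Z/2)^3$-actions on finite complexes}, Algebraic
topology and algebraic $K$-theory (Princeton, N.J., 1983), Ann. of Math. Stud.,
vol.~113, Princeton Univ. Press, 1987, pp.~332--344.

\bibitem{hs}
J.~Heller and M.~Stephan, \emph{Free $(\Z/p)^n$-complexes and $p$-DG modules},
arXiv:1805.06854.

\bibitem{iyengarwalker}
S.~B. Iyengar and M.~E. Walker, \emph{Examples of finite free complexes of small
rank and small homology}, Acta Math. \textbf{221} (2018), no.~1, 143--158.

\bibitem{jonsson}
J.~Jonsson, \emph{A refinement of amplitude homology and a generalization of
discrete Morse theory}, preprint, 2011,
\url{https://people.kth.se/~jakobj/doc/submitted/amplitude.pdf}.

\bibitem{qi}
Y.~Qi, \emph{Stable cellularity in hopfological algebra}, arXiv:2609.28295.

\bibitem{senturkunlu}
B.~\c{S}ent\"urk and \"O.~\"Unl\"u, \emph{Minimal models of some differential
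graded modules}, arXiv:1805.10175.

\bibitem{vandebogert}
K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank
conjecture in characteristic two}, arXiv:2607.22844.

\end{thebibliography}
\end{document}
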